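\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\LP}{\mathcal{LP}}

\begin{document}

\title[Short proofs for zero strip decreasing operators]{Short proofs of
Cardon's theorems on complex zero strip decreasing operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laguerre-P\'olya class, zeros in a strip, differential operators
of infinite order}
\subjclass[2020]{30C15, 30D15, 47B38}

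\begin{abstract}
  Let $\phi(z)$ belong to the Laguerre-P\'olya class and let $D=d/dz$.
  Cardon proved two theorems on whether $\phi(D)$ narrows the horizontal
  strip containing the zeros of a real entire function: a Gaussian factor
  in $\phi(z)$ is sufficient, and at least exponential growth of $\phi(z)$
  is necessary. We give simpler proofs of both at full strength. The first
  comes from an induction on the factors of a polynomial and one passage
  to the limit. The second comes from one test function, with no reductions
  or cases, and acquires a sharp quantitative form. The proofs use no
  earlier theorem about differential operators.
\end{abstract}

\maketitle

\section{Introduction}

Certain differential operators move the zeros of a real entire function
toward the real axis. Cardon~\cite{Cardon2015} asked which operators
$\phi(D)$, where $D=d/dz$, always carry zeros in the strip
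\[
  S(r)=\{z\in\C \colon |\im z|\leq r\}
\]
into a fixed narrower strip, and he found a sufficient condition and a
necessary condition. These are Theorems~\ref{thm:1} and~\ref{thm:2} below.
Our purpose is to simplify their proofs. We begin with the definitions,
writing $E(u)=(1-u)e^u$.

\begin{definition}[The Laguerre-P\'olya classes]
  Let $r\geq0$. The class $\LP(r)$ is made up of the functions
  \begin{equation}\label{eqn:product}
    f(z)=cz^me^{bz-\gamma z^2}\prod_k E(z/z_k),
  \end{equation}
  where $b,c\in\R$, $\gamma\geq0$, $m\geq0$ is an integer, and $(z_k)$ is a
  finite or infinite list of nonzero points of $S(r)$, invariant under
  conjugation, with $\sum_k|z_k|^{-2}<\infty$. We write $\gamma(f)=\gamma$,
  with $\gamma(0)=0$. For $\beta\geq0$ put
  \[
    \LP_1(r)=\{f\in\LP(r)\colon \gamma(f)=0\},\qquad
    \LP^{\beta}(r)=\{f\in\LP(r)\colon \beta\gamma(f)<\tfrac14\}.
  \]
  Finally, $\LP=\LP(0)$ and $\LP_1=\LP_1(0)$.
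\end{definition}

A function $\phi(z)=\sum_k a_kz^k\in\LP$, always assumed not to vanish
identically, acts by
\begin{equation}\label{eqn:operator}
  \phi(D)f(z)=\sum_{k=0}^{\infty}a_kf^{(k)}(z).
\end{equation}

\begin{definition}[CZSDO]
  We call $\phi(D)$ a \textit{complex zero strip decreasing operator}, or
  CZSDO, if every $r>0$ admits an $r_1\in[0,r)$ for which $\phi(D)$ maps
  $\LP^{\gamma(\phi)}(r)$ into $\LP(r_1)$.
\end{definition}

\begin{theorem}[{Cardon~\cite[Thm.~1.5]{Cardon2015}}]\label{thm:1}
  Let $\alpha,r\geq0$, let $\phi(z)=e^{-\alpha^2z^2/2}\phi_1(z)$ with
  $\phi_1\in\LP_1$, and put $s=\sqrt{\max\{r^2-\alpha^2,0\}}$. For every
  $f\in\LP^{\alpha^2/2}(r)$, the series~\eqref{eqn:operator} converges
  uniformly on compact sets and $\phi(D)f\in\LP(s)$. In particular,
  $\phi(D)$ is a CZSDO when $\alpha>0$.
\end{theorem}

\begin{theorem}[{Cardon~\cite[Thm.~1.6]{Cardon2015}}]\label{thm:2}
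  Let $\phi\in\LP_1$. The operator $\phi(D)$ fails to be a CZSDO in each of
  the following cases:
  \begin{enumerate}
    \item[(a)] $\phi$ has order less than $1$;
    \item[(b)] $\phi$ has order $1$ and minimal type;
    \item[(c)] $\phi(z)=e^{bz}$ with $b\in\R$, in which case
      $\phi(D)f(z)=f(z+b)$.
  \end{enumerate}
  More generally, if $\phi(D)$ is a CZSDO and $b\in\R$, then
  $e^{-bz}\phi(z)$ has either order greater than $1$, or order $1$ and
  positive (possibly infinite) type. This applies in particular to the
  product~\eqref{eqn:product} for $\phi$ with its factor $e^{bz}$ deleted.
\end{theorem}

We have included convergence and the case $\alpha=0$ in
Theorem~\ref{thm:1}. It therefore contains the result on preservation of
strips that Cardon derives from a theorem of
Levin~\cite[Thm.~8, p.~360]{Levin1980} and takes as his starting point
\cite[Lemma~1.3]{Cardon2015}.

The case $\phi_1=1$ of Theorem~\ref{thm:1} is due to de
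Bruijn~\cite[Thm.~13]{deBruijn1950} for Fourier integrals and to Bleecker
and Csordas~\cite[Thm.~3.2]{BleeckerCsordas2001} for polynomials. The
simplest earlier argument known to us is the one used
in~\cite{Cardon2015} and outlined by Br\"and\'en and
Chasse~\cite[\S1]{BrandenChasse2017}. It first proves de Bruijn's strip
theorem for $\cos(\lambda D)$ by comparing $|f(z+i\lambda)|$ with
$|f(z-i\lambda)|$, then iterates that theorem, and then lets
$\cos(\alpha D/n)^{n^2}$ tend to $e^{-\alpha^2D^2/2}$. One can also follow
the motion of the zeros under the heat flow, which calls for a separate
analysis at multiple zeros; compare~\cite[\S3]{Polymath2019}. Our argument
for polynomials is a finite induction whose only estimate is the triangle
inequality. Thus the whole proof approximates only once, and it needs
neither the cosine theorem nor a rule for composing operators on
transcendental functions. The approximation is classical in method, but we
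write it out, so that nothing beyond the theorems of Cauchy, Hurwitz, and
Hadamard is assumed.

The only earlier proof of Theorem~\ref{thm:2} known to us is Cardon's. It
reduces to even $\phi$ by composing $\phi(D)$ with $\phi(-D)$, uses
different test functions according to whether $\phi(0)$ vanishes, and
estimates the zeros of the images in four cases. We replace all of this by
the inequality in Lemma~\ref{lem:growth}, whose proof takes a few lines.

Section~\ref{sec:motivation} describes the two ideas and their sources.
Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs and can be
read independently. Section~\ref{sec:examples} gives examples, and
Section~\ref{sec:questions} poses a question.

\section{Some motivation}\label{sec:motivation}

If $g$ is a nonconstant polynomial whose zeros $\zeta_k$ lie in $S(s)$, then
\begin{equation}\label{eqn:logderivative}
  -\im\frac{g'(z)}{g(z)}=\sum_k\frac{\im z-\im\zeta_k}{|z-\zeta_k|^2}>0
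  \qquad(\im z>s).
\end{equation}
This is the computation behind the Gauss-Lucas and Hermite-Poulain theorems
\cite{RahmanSchmeisser2002}, and it lets one apply an operator $q(D)$ one
factor at a time. A Gaussian has no linear factors, so we factor the
polynomial on which it acts. This is possible because $e^{-\alpha^2D^2/2}$
turns multiplication by $z$ into $z-\alpha^2D$, the familiar raising
operator for Hermite polynomials. A pair of conjugate zeros then produces
the Lorentz form $w^2-\sum w_k^2$. It is well known that this form does not
vanish when the imaginary part of its argument lies inside the light cone
(see G\aa rding~\cite{Garding1959}). Lemma~\ref{lem:squares} is the special
case that we need.

For Theorem~\ref{thm:2}, Cardon uses a cosine plus a constant. Its image
involves $\phi(0)$, which may vanish. Multiplying the test function by
$e^{tz}$ leaves its zeros alone and replaces $0$ by any real point $t$ we
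like. Cardon applies the same weight to $z^2+r^2$, for a different purpose,
in the corrected version of his paper
\cite[remark after Conj.~5.4]{Cardon2015}. Our test function combines these
two of his. Evenness of $\phi$ is not needed, since the argument of
$\phi(t+ia)$ only shifts the zeros horizontally.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

Throughout this section $\alpha$, $r$, and $s$ are as in the theorem, and
zeros are listed with multiplicity. The first two lemmas account for the
narrowing of the strip.

\begin{lemma}[Sums of squares]\label{lem:squares}
  If $w,w_0,\dots,w_n\in\C$ and $\im w>\sum_k|\im w_k|$, then
  $w^2\neq\sum_kw_k^2$.
\end{lemma}

\begin{proof}
  For $u\in\C$ we have $2(\im u)^2=|u^2|-\re(u^2)$. If $w^2=\sum_kw_k^2$,
  the triangle inequality therefore gives
  $(\im w)^2\leq\sum_k(\im w_k)^2$, contrary to the hypothesis.
\end{proof}

\begin{lemma}[The polynomial case]\label{lem:polynomial}
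  If $p\in\LP(r)$ and $q\in\LP$ are polynomials, then
  $q(D)e^{-\alpha^2D^2/2}p\in\LP(s)$.
\end{lemma}

\begin{proof}
  Put $T=e^{-\alpha^2D^2/2}$ and $X=z-\alpha^2D$. For any power series
  $\psi$ and polynomial $h$, Leibniz's rule gives
  $\psi(D)(zh)=z\psi(D)h+\psi'(D)h$. Hence $T(zh)=XTh$, and since $T1=1$,
  \[
    q(D)Tp=q(D)\,p(X)\,1.
  \]
  Up to a real constant, $q(D)p(X)$ is a product of operators
  \[
    D-\xi,\qquad X-\xi,\qquad (X-\xi)^2+\eta^2
    \qquad(\xi\in\R,\ 0<\eta\leq r).
  \]
  It suffices to show that each of them sends a nonzero polynomial
  $g\in\LP(s)$ into $\LP(s)$. The images are real polynomials, so we need
  only exclude zeros with $\im z>s$. For $D-\xi$ this is
  \eqref{eqn:logderivative}, unless $g$ is constant, in which case so is
  its image.

  For the other two operators, let $\zeta_1,\dots,\zeta_n$ be the zeros of
  $g$, let $\im z>s$, and set
  \[
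    w_k=\frac{\alpha^2}{\zeta_k-z}\quad(1\leq k\leq n),\qquad
    w=z-\xi+\sum_{k=1}^nw_k.
  \]
  Then $(X-\xi)g=wg$. This is not zero, because $\im w_k\geq0$ and so
  $\im w>0$. Applying $X-\xi$ again and using
  $\alpha^2w'=\alpha^2+\sum_{k=1}^nw_k^2$, we get
  \[
    \big((X-\xi)^2+\eta^2\big)g=(w^2-\alpha^2w'+\eta^2)g
    =\Big(w^2-\sum_{k=0}^nw_k^2\Big)g,
  \]
  where $w_0$ is a square root of $\alpha^2-\eta^2$. Since
  $|\im w_0|\leq s<\im z$, we have $\im w>\sum_{k=0}^n|\im w_k|$. By
  Lemma~\ref{lem:squares}, the right side is not zero.
\end{proof}

It remains to pass to entire functions. The next two lemmas are versions of
the classical description of Laguerre-P\'olya classes by polynomial limits;
compare \cite[Ch.~VIII]{Levin1980}.

\begin{lemma}[Approximation]\label{lem:approximation}
  Let $f\in\LP(r)$ and $B>\gamma(f)$. There are polynomials
  $p_n\in\LP(r)$ and a constant $C$ such that $p_n\to f$ uniformly on
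  compact sets and $|p_n(z)|\leq Ce^{B|z|^2}$ for all $n$ and $z$.
\end{lemma}

\begin{proof}
  With $f$ as in~\eqref{eqn:product}, put
  $b_n=b+\sum_{|z_k|\leq n}1/z_k\in\R$, choose an integer $N=N_n>nb_n^2$,
  and let
  \[
    p_n(z)=cz^me^{bz}\Big(1-\frac{\gamma z^2}{n}\Big)^{n}
    E\Big(-\frac{b_nz}{N}\Big)^{N}\prod_{|z_k|\leq n}E(z/z_k).
  \]
  The exponentials cancel, so $p_n$ is a polynomial in $\LP(r)$. Since
  $E(u)=1+O(u^2)$ and $b_n^2/N<1/n$, we have $p_n\to f$ uniformly on
  compact sets. The inequality $1+x\leq e^x$ with $x=|u|^2-2\re u$ shows
  that $|E(u)|\leq e^{|u|^2/2}$. Fix $K\geq1$ with
  $1/K+\sum_{|z_k|>K}|z_k|^{-2}\leq B-\gamma$, and discard the indices
  $n<K$. Then
  \[
    |p_n(z)|\leq\Big|cz^me^{bz}\prod_{|z_k|\leq K}E(z/z_k)\Big|\,
    e^{(B+\gamma)|z|^2/2}\leq Ce^{B|z|^2}.\qedhere
  \]
\end{proof}

\begin{lemma}[Limits]\label{lem:limits}
  If polynomials $g_n\in\LP(s)$ converge uniformly on compact sets to a
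  function $g$ of order at most $2$, then $g\in\LP(s)$.
\end{lemma}

\begin{proof}
  We may assume $g\not\equiv0$. The function $g$ is real, and by Hurwitz's
  theorem its nonzero zeros $z_k$ are limits of zeros of the $g_n$, with
  multiplicity. So they lie in $S(s)$, and~\eqref{eqn:logderivative} gives
  in the limit
  \begin{equation}\label{eqn:limit}
    \sum_k\frac1{|iy-z_k|^2}\leq-\im\frac{g'(iy)}{g(iy)}
    \qquad(y\geq s+1).
  \end{equation}
  Thus $\sum_k|z_k|^{-2}<\infty$, and by Hadamard's theorem $g$ has the
  form~\eqref{eqn:product} with real $b$, $c$, $\gamma$. As $y\to\infty$,
  \[
    \frac{g'(iy)}{iy\,g(iy)}
    =-\frac{m}{y^2}+\frac{b}{iy}-2\gamma+\sum_k\frac1{z_k(iy-z_k)}
    \longrightarrow-2\gamma
  \]
  by dominated convergence, since $|iy-z_k|\geq|z_k|$ for $y\geq2s$. The
  left side has nonpositive real part by~\eqref{eqn:limit}. Hence
  $\gamma\geq0$.
\end{proof}

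\begin{proof}[Proof of Theorem~\ref{thm:1}]
  Choose $A>\alpha^2/2$ and $B>B_0>\gamma(f)$ with $4AB<1$, and choose $L$
  so that $B_0|z+u|^2\leq L|z|^2+B|u|^2$ for all $z,u\in\C$.
  Lemma~\ref{lem:approximation} gives polynomials $p_n\to f$ in $\LP(r)$
  and $q_n\to\phi_1$ in $\LP$ such that, with
  $\psi_n(u)=e^{-\alpha^2u^2/2}q_n(u)=\sum_ka_{n,k}u^k$,
  \[
    |\psi_n(u)|\leq Ce^{A|u|^2},\qquad
    |p_n(z+u)|\leq Ce^{L|z|^2+B|u|^2}.
  \]
  As in~\cite{Cardon2015,Levin1980}, we apply Cauchy's inequalities, on the
  circles $|u|^2=k/(2A)$ and $|u|^2=k/(2B)$ respectively. They give
  \[
    |a_{n,k}\,p_n^{(k)}(z)|\leq C^2e^{L|z|^2}\,k!\,(e/k)^k(4AB)^{k/2},
  \]
  where $(e/k)^k$ means $1$ for $k=0$. This bound is independent of $n$,
  and it is summable in $k$ by the ratio test. For each $k$ we have
  $a_{n,k}p_n^{(k)}\to a_kf^{(k)}$ uniformly on compact sets. Therefore
  \eqref{eqn:operator} converges uniformly on compact sets, its sum is
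  $O(e^{L|z|^2})$, and
  \[
    q_n(D)e^{-\alpha^2D^2/2}p_n=\psi_n(D)p_n\longrightarrow\phi(D)f
  \]
  uniformly on compact sets. (The equality on the left involves only finite
  sums.) Lemmas~\ref{lem:polynomial} and~\ref{lem:limits} now give
  $\phi(D)f\in\LP(s)$. Finally, $s<r$ whenever $\alpha,r>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

\begin{lemma}[Growth on vertical lines]\label{lem:growth}
  Let $\phi\in\LP$ and $0\leq r_1<r$. If $\phi(D)$ maps $\LP_1(r)$ into
  $\LP(r_1)$, then
  \begin{equation}\label{eqn:growth}
    |\phi(t)|\cosh(ar)\leq|\phi(t+ia)|\cosh(ar_1)
    \qquad(t\in\R,\ a>0).
  \end{equation}
\end{lemma}

\begin{proof}
  The real entire function
  \[
    f(z)=e^{tz}\big(\cosh(ar)-\cos(az)\big)
  \]
  has order $1$ and zeros $2\pi k/a\pm ir$, $k\in\mathbb{Z}$, so
  $f\in\LP_1(r)$ by Hadamard's theorem. Write
  $\phi(t\pm ia)=Me^{\pm i\theta}$, where $M>0$ because the zeros of $\phi$
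  are real. By~\eqref{eqn:operator}, $\phi(D)e^{uz}=\phi(u)e^{uz}$ for
  $u\in\C$, and so
  \[
    \phi(D)f(z)=e^{tz}\big(\phi(t)\cosh(ar)-M\cos(az+\theta)\big).
  \]
  This function is not identically zero. It has a zero $z_0$, since the
  cosine takes every complex value, and $|\im z_0|\leq r_1$ by hypothesis.
  Hence
  \[
    |\phi(t)|\cosh(ar)=M|\cos(az_0+\theta)|\leq M\cosh(ar_1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Suppose $\phi(D)$ is a CZSDO, so that~\eqref{eqn:growth} holds for some
  $r>r_1\geq0$. Let $b\in\R$, put $\psi(z)=e^{-bz}\phi(z)$, and fix
  $t\in\R$ with $\phi(t)\neq0$. Multiplying~\eqref{eqn:growth} by $e^{-bt}$
  gives
  \begin{equation}\label{eqn:type}
    |\psi(t+ia)|\geq\tfrac12|\psi(t)|\,e^{(r-r_1)a}\qquad(a>0).
  \end{equation}
  A function of order less than $1$, or of order $1$ and minimal type, is
  $O(e^{\epsilon|z|})$ for every $\epsilon>0$ and cannot
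  satisfy~\eqref{eqn:type}. This proves the general assertion. Parts~(a)
  and~(b) are the case $b=0$. Part~(c) is the case $\psi=1$, and the formula
  $e^{bD}f(z)=f(z+b)$ is Taylor's theorem.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Sharpness]
  By~\eqref{eqn:type}, if $\phi(D)$ maps $\LP_1(r)$ into $\LP(r_1)$ for even
  one pair $r>r_1$, then the exponential type of $\phi$ is at least
  $r-r_1$. This bound is attained. For $\lambda>0$ the operator
  $\cos(\lambda D)$ maps $\LP(\lambda)$ into $\LP$
  \cite[Lemma~3.3]{Cardon2015}, and $\cos(\lambda z)$ has type $\lambda$.
  In this case \eqref{eqn:growth} is an equality at $t=0$ for every $a$.
\end{example}

\begin{example}[Small values of $a$]
  Theorem~\ref{thm:2} came from letting $a\to\infty$
  in~\eqref{eqn:growth}. If instead we take logarithms and compare the
  coefficients of $a^2$ as $a\to0$, we obtain
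  \begin{equation}\label{eqn:kappa}
    r^2-r_1^2\leq\kappa_\phi,\qquad\text{where}\quad
    \kappa_\phi=\inf\big\{-(\phi'/\phi)'(t)\colon t\in\R,\
    \phi(t)\neq0\big\}.
  \end{equation}
  This is the obstruction by which Cardon shows that rapid growth of $\phi$
  does not suffice for a CZSDO \cite[remark after Conj.~5.4]{Cardon2015}.
  His two obstructions are thus the two limiting cases
  of~\eqref{eqn:growth}.
\end{example}

\section{A question for further study}\label{sec:questions}

Building on~\cite{BrandenChasse2017}, Cardon~\cite[Cor.~1.6]{Cardon2026} has
recently shown that $\phi(D)$ narrows the zero strips of real polynomials
whenever the zero-free real intervals of $\phi$ have bounded length. That
condition and the presence of a Gaussian factor each imply $\kappa_\phi>0$.
We do not know the answer to the following question.

\begin{openproblem}
  Is~\eqref{eqn:kappa} the only obstruction? That is, does $\phi(D)$ map
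  $\LP^{\gamma(\phi)}(r)$ into
  $\LP\big(\sqrt{\max\{r^2-\kappa_\phi,0\}}\big)$ for every $\phi\in\LP$
  and $r>0$?
\end{openproblem}

\end{document}
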